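\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Inverse scattering from transmission at fixed energy on asymptotically hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A wave of fixed energy is sent into an asymptotically hyperbolic surface through one end, and only the total flux leaving through the other ends is recorded. We show that this flux, as a function of the incoming wave, determines the surface up to isometry unless the surface is a cylinder. In particular, the transmission operator at one energy determines every asymptotically hyperbolic surface with at least two ends and negative Euler characteristic. No symmetry or analyticity is assumed, and the topology and the conformal structure are unknown. Cylinders are a true exception, as conjectured by Daud\'e, Kamran and Nicoleau. The proof replaces separation of variables by the singular value decomposition of the transmission operator, and recovers the missing reflection phases at a critical point of the harmonic measure of the ends.

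\medskip
\noindent \textit{Keywords}. Inverse scattering, asymptotically hyperbolic surfaces, transmission operator, phase retrieval, Borg-Marchenko theorem.

\noindent \textit{2020 Mathematics Subject Classification}. Primary 35R30, 81U40; Secondary 58J50.
\end{abstract}

\tableofcontents

\section{Introduction. Statement of the main results.}

An asymptotically hyperbolic surface is a complete surface with finitely many ends, on each of which the metric approaches that of the hyperbolic half-plane. We use the following version of the model of Isozaki and Kurylev \cite{IK}.

\begin{defi} \label{AH}
An asymptotically hyperbolic surface is the interior $X$ of a compact connected surface with boundary, orientable or not, with a smooth metric $g$ having the following property. Each boundary circle comes with collar coordinates $(x,y) \in [0,x_0) \times \R/B\Z$ in which, for some $\epsilon_0>0$ and all $\alpha,n$,
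\begin{equation} \label{Metric}
 g = (1+P)\,\frac{dx^2+dy^2}{x^2}, \qquad |\partial_y^\alpha (x\partial_x)^n P(x,y)| \leq C_{\alpha n}(1+|\log x|)^{-1-\epsilon_0-\alpha-n}.
\end{equation}
\end{defi}

In isothermal coordinates, every smooth conformally compact metric with curvature tending to $-1$ has this form. So do the asymptotically hyperbolic Liouville surfaces of Daud\'e, Kamran and Nicoleau \cite{DKN1}, which are cylinders with metric $(a(x)-b(y))(dx^2+dy^2)$.

We fix a real $\lambda \neq 0$ and consider the stationary wave equation
\begin{equation} \label{Wave}
 -\Delta_g u = E u, \qquad E = \lambda^2 + \tfrac14 .
\end{equation}
A function $u \in L^2_{loc}$ belongs to $\B^*$ if the averages $\frac{1}{\log R}\int_{1/R}^{x_0} \|u(x,\cdot)\|^2_{L^2} \frac{dx}{x^2}$ stay bounded in each end as $R \to \infty$. We write $u \simeq v$ if the averages of $u-v$ tend to $0$. The direct theory is as follows (\cite[Chapter 3]{IK}, see also \cite[Theorem 1.2]{DKN1}). Every solution $u \in \B^*$ of (\ref{Wave}) has unique \emph{incoming and outgoing data} $u^-,u^+ \in L^2(\partial X,dy)$ such that
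\begin{equation} \label{Data}
 u \simeq x^{\half+i\lambda} u^-(y) + x^{\half-i\lambda} u^+(y).
\end{equation}
Each $u^- \in L^2(\partial X)$ belongs to exactly one solution, which depends continuously on it, and the scattering operator $S(\lambda) : u^- \mapsto u^+$ is unitary. From now on, solutions are understood to be in $\B^*$ whenever we refer to their data.

Suppose that $X$ has at least two ends, and write $\partial X = \Gamma_0 \sqcup \Gamma_1$, where $\Gamma_0$ and $\Gamma_1$ are non-empty unions of boundary circles. If $u^- = f$ on $\Gamma_0$ and $u^-=0$ on $\Gamma_1$, the reflection and transmission operators are given by
$$
 L(\lambda) f = u^+|_{\Gamma_0}, \qquad T(\lambda) f = u^+|_{\Gamma_1}.
$$
It is proved in \cite{DKN1} that $L(\lambda)$ determines a Liouville surface. That paper ends by asking whether $T(\lambda)$ does too, and conjectures that it does not. Our main result says that this can only go wrong on a cylinder. On any other surface, even the transmitted flux $\|T(\lambda)f\|^2$ is enough.

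\begin{thm} \label{Main}
Let $(X,g)$ and $(\tilde X,\tilde g)$ be asymptotically hyperbolic surfaces with $\partial X = \Gamma_0 \sqcup \Gamma_1$ and $\partial \tilde X = \Gamma_0 \sqcup \tilde\Gamma_1$ as above, the two copies of $\Gamma_0$ being identified through the coordinate $y$. Assume that for one real $\lambda \neq 0$
\begin{equation} \label{Hyp}
 \|T(\lambda) f\|_{L^2(\Gamma_1)} = \|\tilde T(\lambda) f\|_{L^2(\tilde\Gamma_1)}, \qquad \forall f \in L^2(\Gamma_0).
\end{equation}
Then there is a conformal diffeomorphism $\Phi : \tilde X \to X$, smooth up to the boundary and equal to the identity on $\Gamma_0$. If $X$ is not diffeomorphic to a cylinder, then $\Phi^* g = \tilde g$.
\end{thm}

The exception cannot be removed, because the conjecture of \cite{DKN1} is true.

\begin{prop} \label{Cyl}
For every real $\lambda \neq 0$ there are two non-isometric asymptotically hyperbolic Liouville surfaces with $T(\lambda) = \tilde T(\lambda)$.
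\end{prop}

Theorem \ref{Main} calls for some comments. First, nothing is assumed about the topology of $\tilde X$, the number of circles in $\tilde\Gamma_1$, or the equality of the metrics near infinity. By unitarity, (\ref{Hyp}) says that $L^*L = \tilde L^* \tilde L$, so the theorem recovers the reflection operator from its modulus. For Schr\"odinger operators on the line this is impossible, since zeros of the reflection coefficient can be reflected \cite{Zw}, and separation of variables carries this ambiguity over to cylinders. One handle, or one more end, removes it completely.

Second, let us compare with earlier work. On general asymptotically hyperbolic manifolds, one energy determines the Taylor series of the metric at infinity \cite{JSB}, whereas the global results of \cite{HSB,IK,SB} use all energies. On compact surfaces, the conformal class is determined by the Dirichlet-to-Neumann map \cite{LU}. Bukhgeim's method \cite{Bu} gives a potential on a known surface from local data \cite{GT}, and the surface together with the potential from full data \cite{CLT}. In dimension at least three, the preprint \cite{OA} treats smooth metrics with sources and receivers on the same boundary patch. All these results use reflected waves. With disjoint sources and receivers, uniqueness is known for interlacing arcs on the boundary of a planar domain \cite{IUY} and, from all frequencies, under a control hypothesis \cite{LO}. For different boundary components at a fixed frequency there are counterexamples, again on cylinders \cite{DKN2}. We have found in the literature no uniqueness theorem for the metric at fixed energy with sources and receivers on different ends of a surface.

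Third, the proof also shows that $L(\lambda)$ determines every surface with at least two ends, cylinders included (take $\ep_n=0$ in Proposition \ref{BM}). It thus contains the uniqueness of the metric in \cite{DKN1}, with no use of separability.

The strategy is the following. The eigenfunctions $f_n$ of $T^*T$, with eigenvalues $\ee^{-2\kappa_n}$, take the place of the angular harmonics, and the $\kappa_n$ take the place of the angular momenta. Under (\ref{Hyp}), the operator $\tilde L - L$ is diagonal in a suitable eigenbasis, with entries $\ep_n$. We continue the associated solutions through the boundary at infinity, onto an infinite chain of mirror copies of $X$, and prove there a maximum principle with exponential weights. The weights are perturbations of the harmonic measure $h$ of $\Gamma_1$. Varying them gives the conformal structure. Next, a local Borg-Marchenko theorem shows that $\ep_n = O(\ee^{-2r\kappa_n})$ implies $g = \tilde g$ on $\{h<r\}$. Finally we show that any decay rate $r<1$ can be improved. The rate is governed by the singularities of a series with coefficients $\ep_n$. Near a critical point of $h$, the gradients of the weights point in all directions. The series then has at most an isolated singularity, and this turns out to be removable. Such critical points exist exactly when $X$ is not a cylinder.

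Several ideas are borrowed. The basis $(f_n)$ is that of the transmission eigenchannels of mesoscopic physics \cite{Bee}. Points are identified through harmonic functions as in the Poisson embedding of Lassas, Liimatainen and Salo \cite{LLS}. The series in Section \ref{IP} are mixed Green kernels, which appear in Bennewitz's proof \cite{Ben} of the local Borg-Marchenko theorem and, in higher dimensions, in \cite{OA}.

Section \ref{Infinity} contains the analysis near infinity. In Section \ref{Channels} we construct the channels and prove the maximum principle. Theorem \ref{Main} is proved in Section \ref{IP}, and Section \ref{Open} deals with cylinders.

\section{The wave equation near infinity} \label{Infinity}

\subsection{Flat coordinates and the model equation}

The conformal class of $g$ is smooth on $\overline X$. In a smooth metric of this class, (\ref{Wave}) reads $\Delta u + qu = 0$, where $q$ is real, $q = O(x^{-2})$ and $q \, dVol = E \, dVol_g$. Let $h$ be the harmonic function with $h=0$ on $\Gamma_0$ and $h=1$ on $\Gamma_1$. By Hopf's lemma $dh \neq 0$ on $\partial X$, so $h$ has finitely many critical points. We call the other points \emph{regular}.

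Near $\Gamma_0$, the function $x=h$ and its harmonic conjugate $y$ are conformal collar coordinates. Near $\Gamma_1$ we use $x = 1-h$. In these \emph{flat coordinates}, $g$ keeps the form (\ref{Metric}) with $|P| \lesssim (1+|\log x|)^{-1-\epsilon_0}$, which is the only bound on $P$ used below. The change of coordinates preserves $\B^*$ and $\simeq$, and multiplies $u^\pm$ by smooth non-vanishing functions independent of $u$. We make all estimates in flat coordinates, and $\|\cdot\|$ denotes the norm of $L^2(dy)$ or $\ell^2$.

For $P=0$, the Fourier coefficients in $y$ satisfy the model equation
\begin{equation} \label{Model}
 \partial_t^2 V - \xi^2 V + E t^{-2} V = 0.
\end{equation}
Let $\I(t,\xi)$ be its solution with $\I \sim t^{\half-i\lambda}$ at $t=0$, a multiple of $\sqrt t \, I_{-i\lambda}(|\xi| t)$ for $\xi \neq 0$. Let $\K(t,\xi)$ be the multiple of $\sqrt t\, K_{i\lambda}(|\xi|t)$ with outgoing datum $1$. Its incoming datum has modulus $1$. For $\xi=0$ we put $\K = \I + \overline{\I}$. The function $\I$ has no zeros, because its Wronskian with $\overline{\I}$ is not zero. The classical asymptotics of Bessel functions therefore give
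\begin{equation} \label{Bessel}
 |\I| \asymp \Big(\frac{t}{1+|\xi|t}\Big)^{\half} \ee^{|\xi|t}, \qquad |\K| \lesssim \Big(\frac{t}{1+|\xi|t}\Big)^{\half} \ee^{-|\xi|t},
\end{equation}
and applying $t\partial_t$ costs at most a factor $1+|\xi|t$. The Green kernel $G(t,t',\xi)$ built from $\I$ at $\min(t,t')$ and $\K$ at $\max(t,t')$ thus satisfies $|G| + |t\partial_t G| \lesssim \sqrt{tt'}$ and $|\xi G| \lesssim \sqrt{t/t'}$. Let $D$ be the Fourier multiplier $\xi$, let $\G$ be the Green operator on $0<t<R$, and put
$$
 |U|_R = \sup_{0<t\leq R} t^{-\half} \|U(t,\cdot)\|.
$$
Then
\begin{equation} \label{Green}
 |\G F|_R \lesssim \int_0^R t^{\half} \|F(t)\| \, dt, \qquad |\G D F|_R \lesssim \int_0^R t^{-\half} \|F(t)\| \, dt .
\end{equation}

\begin{lemma} \label{Strong}
For a solution $u \in \B^*$ in a collar, (\ref{Data}) holds in $L^2(dy)$ with remainder $o(x^{\half})$, and remains true after applying $x \partial_x$.
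\end{lemma}

\begin{proof}
Let $F = -EPx^{-2}u$. The Cauchy-Schwarz inequality, on intervals where $|\log x|$ doubles, gives $\int_0^R x^{\half}\|F\|dx < \infty$. The function $V = u - \G F$ is a model solution in $\B^*$, with Fourier coefficients $\hat V^+ \K + \gamma(\xi) \overline{\I}$. Here $\hat V^+ \in \ell^2$ by Fatou's lemma, and hence $\gamma \overline{\I}(R,\cdot) \in \ell^2$. The expansions of $V$ and $\G F$ follow from the bounds above by dominated convergence.
\end{proof}

In particular $\|u^\pm\| \leq |u|_R<\infty$. If $\nu$ is the unit normal in the direction of $\nabla h$, Green's formula gives, for two solutions and any regular level $r$,
\begin{equation} \label{Wronskian}
 [u,v] := \frac{1}{2i\lambda}\int_{\{h=r\}} (v \partial_\nu u - u \partial_\nu v) = \int_{\Gamma_0} (u^- v^+ - u^+ v^-) \, dy .
\end{equation}

\subsection{The boundary layer}

Consider a sequence of solutions $u$ in a collar, of numbers $\tau \to \infty$, and of real functions $\theta(y)$ with $\theta' = o(\tau)$ and $\theta'' = o(\tau^2)$ uniformly. We omit the index of the sequence. Put
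\begin{equation} \label{Scaling}
 U(t,y) = \tau^{\half} \ee^{-\theta(y)} u(t/\tau,y), \qquad U^\pm = \tau^{\pm i\lambda} \ee^{-\theta} u^\pm, \qquad D = -i\tau^{-1}\partial_y .
\end{equation}

\begin{lemma} \label{Layer}
(a) If $|U|_{R+1}$ is bounded and $U^\pm \to 0$, then $|U|_R \to 0$.

(b) Suppose that $\|U(t)\| \lesssim t^{\half} \ee^{-t}$ on $(0,R_*]$, with $R_* \to \infty$. Then, for all $\delta,R>0$,
$$
 1_{\{|D| \leq 1-\delta\}} U^+ \to 0, \qquad |U - \K(t,D)U^+|_R \to 0.
$$

(c) Suppose that $U^-=0$ and $\|U(t)\| \lesssim t^{\half} \ee^{t}$ on $(0,R_*]$, with $R_* \to \infty$. Then, for all $\delta,R>0$,
$$
 1_{\{|D| \geq 1+\delta\}} U^+ \to 0, \qquad |U - \I(t,D) 1_{\{|D| \leq 2\}} U^+|_R \to 0.
$$
\end{lemma}

\begin{proof}
We have
$$
 (\partial_t^2 - D^2 + Et^{-2})U = -Et^{-2}P(t/\tau,y)U - 2iD(\tau^{-1}\theta' U) + \tau^{-2}(\theta''-\theta'^2)U.
$$
Apply $\G$ to the right-hand side and subtract the result from $U$. By (\ref{Green}), for each fixed $R$ we obtain a model solution $V$ on $(0,R)$ with $|U-V|_R = o(1)|U|_R$. The same bound holds for the data of $U-V$. It is therefore enough to prove the lemma for $V$. In (b) and (c) we first decrease $R_*$, keeping $R_* \to \infty$, so that $|U-V|_{R_*} \leq \ee^{-R_*}$.

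(a) On a bounded range of $\xi$, $\hat V$ is controlled by its data. For $|\xi| > \Lambda$ we write $\hat V = \hat V^+ \K + \gamma \overline{\I}$. By (\ref{Bessel}), these frequencies contribute $O(\|V^+\| + \ee^{-\Lambda/2}|V|_{R+1})$ to $|V|_R$, and $\Lambda$ is arbitrary.

(b) For $|\xi| \leq 1-\delta$, Gronwall's lemma bounds $|\hat V^\pm|$ by $C_\delta \ee^{(1-\delta/2)R_*}\|\hat V\|_{L^2(R_*-1,R_*)}$. This part of $V$ and its data thus tend to $0$. For $|\xi| \geq \half$, the function $\hat V - \hat V^+\K = \gamma\overline{\I}$ is bounded in $\ell^2$ at $t=R_*$. By (\ref{Bessel}) it tends to $0$ for $|\cdot|_R$.

(c) Here $V^- \to 0$. For $|\xi| \geq 1+\delta$, the function $\hat V - \hat V^- \overline{\K} = \gamma \I$ is $O(R_*^{1/2}\ee^{R_*})$ at $t=R_*$, so it tends to $0$ for $|\cdot|_R$. For $|\xi| \leq 2$ we use $\hat V = \hat V^+ \I + \hat V^- \overline{\I}$.
\end{proof}

\subsection{An estimate from both data}

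For a regular value $r \in (0,1)$ of $h$, let $X_r = \{0<h<r\}$. Let $\ZZ_r$ be the space of real harmonic functions which are smooth on $\overline{X_r}$ and vanish on $\{h=r\}$. We give it the $C^3(\Gamma_0)$ norm.

\begin{prop} \label{Carleman}
Let $\zeta$ range over a bounded subset of $\ZZ_r$. There is $N$ such that, for large $\tau$, all solutions $u$ on $X_r$ and locally uniformly in $p \in X_r$,
$$
 |u(p)| \lesssim \tau^N \ee^{\tau \zeta(p)} \Big( \|\ee^{-\tau\zeta}(u^-,u^+)\|_{L^2(\Gamma_0)} + \sup_{r-4/\tau \leq h \leq r-1/\tau} |u| \Big).
$$
\end{prop}

\begin{proof}
After passing to the orientation cover, $\overline X$ is a compact part of an open Riemann surface. This carries a holomorphic $1$-form without zeros \cite{Fo}. We use its flat metric and the associated operators $\partial, \bar\partial$, so that $\Delta = 4 \partial\bar\partial$. For compactly supported $v$, integration by parts gives
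$$
 4\int |\bar\partial v|^2 \ee^{-\psi} \geq \int (-\Delta\psi)|v|^2 \ee^{-\psi},
$$
and the same holds for $\partial$. Let $\Delta \varrho = -1$ with $\varrho|_{\partial X}=0$, so that $-\Delta \log \varrho \gtrsim \varrho^{-2}$. We apply the inequality to $\partial v$ with $\psi = 2\tau\zeta + M\log\varrho$, and then its $\partial$ version to $v$ with $M+2$ in place of $M$. This gives
\begin{equation} \label{Carl}
 M^2 \int |v|^2 \varrho^{-M-4} \ee^{-2\tau\zeta} \lesssim \int |\Delta v|^2 \varrho^{-M} \ee^{-2\tau\zeta}, \qquad v \in C_c^\infty(X_r).
\end{equation}
Since $|q| \lesssim \varrho^{-2}$, we can fix $M$ so large that $\Delta$ may be replaced by $\Delta+q$.

Define $U$ near $\Gamma_0$ by (\ref{Scaling}), with $\theta = \tau\zeta|_{\Gamma_0}$ and with $\tau' = \tau/\delta$ in place of $\tau$. Given $\epsilon>0$, Lemma \ref{Layer}(a) yields by contradiction a $\delta>0$ such that $|U|_4 \leq C_\epsilon \|(U^-,U^+)\| + \epsilon |U|_5$. Interior estimates give $|U|_5 \lesssim |U|_4 + \|U\|_{L^2(3<t<6)}$. Thus, for small $\epsilon$,
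\begin{equation} \label{Absorb}
 |U|_4 \lesssim C_\epsilon \|(U^-,U^+)\| + \epsilon \|U\|_{L^2(3<t<6)}.
\end{equation}
Now take $v = \chi u$, where $\chi$ rises from $0$ to $1$ on $1/\tau' \leq h \leq 2/\tau'$ and returns to $0$ on $r-3/\tau \leq h \leq r-2/\tau$. The first of these regions contributes $O(\tau'^{M+2}|U|_4^2)$ to the right-hand side of (\ref{Carl}), whereas the left-hand side dominates $\tau'^{M+2}\|U\|^2_{L^2(3<t<6)}$. The last term of (\ref{Absorb}) can therefore be absorbed. In the second region $\tau\zeta$ is bounded. We obtain the claimed estimate in weighted $L^2$ norm, and interior estimates on discs of radius $1/\tau$ make it pointwise.
\end{proof}

Taking $\zeta = h-r$ and $\tau \to \infty$, we see that \emph{a solution on $X_r$ whose two data vanish on $\Gamma_0$ is zero}. The same is true near $\Gamma_1$.

\section{The transmission channels} \label{Channels}

\subsection{Diagonalization and unfolding}

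\begin{lemma} \label{Diag}
Under (\ref{Hyp}), there are an orthonormal basis $(f_n)$ of $L^2(\Gamma_0)$, numbers $0 \leq \kappa_n \to \infty$ and complex numbers $\rho_n,\tilde\rho_n$ such that
$$
 T^*T f_n = \tilde T^* \tilde T f_n = \ee^{-2\kappa_n} f_n, \qquad L f_n = \rho_n \overline{f_n}, \qquad \tilde L f_n = \tilde\rho_n \overline{f_n}.
$$
\end{lemma}

\begin{proof}
Let $u$ be the solution defining $Tf$. If $Tf=0$, both data of $u$ vanish on $\Gamma_1$, so $u=0$. Moreover $\|Tf\|^2 = \|f\|^2 - \|Lf\|^2 = [u,\bar u]$ can be computed on an interior curve, near which $u$ depends compactly on $f$. Thus $T$ is injective and compact.

Complex conjugation exchanges incoming and outgoing data, so $S\overline S = 1$. With unitarity, this shows that $S$ and $L$ are symmetric. The antilinear map $f \mapsto \overline{Lf}$ therefore has square $L^*L = 1-T^*T$, and preserves each eigenspace of $T^*T$. If the eigenvalue is $1$, then $L$ and $\tilde L$ vanish on the eigenspace. Otherwise the map is a positive multiple of an antiunitary involution $J$, and $\tilde L$ defines $\tilde J$ in the same way. The unitary operator $W = \tilde J J$ satisfies $JWJ = W^{-1}$, so its eigenspaces are invariant under $J$. We choose in each of them an orthonormal basis of vectors fixed by $J$.
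\end{proof}

The rest of this section applies to each of the two surfaces. The functions $k_n = \ee^{\kappa_n} Tf_n$ are orthonormal, and $|\rho_n|^2 = 1-\ee^{-2\kappa_n}$. Let $u_n$ be the solution with incoming data $(f_n,0)$ on $(\Gamma_0,\Gamma_1)$, and let $v_n = \ee^{2\kappa_n}(\overline{u_n} - \overline{\rho_n} u_n)$. Then
\begin{equation} \label{Table}
\begin{aligned}
 u_n^- &= (f_n,\,0), & u_n^+ &= (\rho_n\overline{f_n},\,\ee^{-\kappa_n}k_n), \\
 v_n^- &= (0,\,\ee^{\kappa_n}\overline{k_n}), \qquad & v_n^+ &= (\overline{f_n},\,-\overline{\rho_n}\ee^{\kappa_n}k_n).
\end{aligned}
\end{equation}
By (\ref{Wronskian}), $[u_n,v_m] = \delta_{nm}$ and $[u_n,u_m] = [v_n,v_m] = 0$.

Take copies $X^{(j)}$, $j \in \Z$, of $\overline X = X^{(0)}$. Glue $X^{(j-1)}$ to $X^{(j)}$ along $\Gamma_0$ if $j$ is even and along $\Gamma_1$ if $j$ is odd. By Schwarz reflection, the resulting surface $Y$ has a conformal structure, and $h$ extends to a proper harmonic function on $Y$ with $X^{(j)} = \{j \leq h \leq j+1\}$. We call the curves $\{h=j\}$ the \emph{seams} and denote their complement by $Y^\circ$. Near a seam we use the signed flat coordinate $x = h-j$, and call $x>0$ the upper side. Let $\iota$ be the reflection of $Y$ with $h \circ \iota = -h$. We define solutions on $Y^\circ$ by
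$$
 e_n = \ee^{2j\kappa_n} v_n \ \text{ on } X^{(2j)}, \qquad e_n = \ee^{2j\kappa_n} \overline{u_n} \ \text{ on } X^{(2j-1)}, \qquad e_n^* = \overline{e_n \circ \iota}.
$$
Thus $e_n = v_n$ and $e_n^* = u_n$ on $X$, and $[e_n^*,e_m] = \pm\delta_{nm}$ on every copy.

By (\ref{Table}), a finite sum $w = \sum c_n e_n$ satisfies the following matching condition. \emph{At an even seam, the incoming datum on the upper side is zero and the outgoing data on the two sides agree. At an odd seam, the same holds with incoming and outgoing exchanged.} The common datum on $\{h=j\}$ is
$$
 \gamma_j w = \sum c_n \ee^{j\kappa_n} \overline{f_n} \quad (j \text{ even}), \qquad \gamma_j w = \sum c_n \ee^{j\kappa_n} \overline{k_n} \quad (j \text{ odd}).
$$

\subsection{A weighted maximum principle}

Given a weight $\tau\ph$, we measure $w$ on the level $\{h=a\}$ by
$$
 N_a = \|\ee^{-\tau\ph}\gamma_a w\| \ \text{ if } a \in \Z, \qquad N_a = \tau^{-\half}\sup_{h=a} \ee^{-\tau\ph}(|w|+|\nabla w|) \ \text{ if } a \notin \Z.
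$$

\begin{prop} \label{MaxP}
Let $a<b$ be real and $\Omega = \{a<h<b\}$. There is $\eta>0$ with the following property. Let $\ph$ be harmonic in $\Omega$ and continuous on $\overline\Omega$, with $|\ph-h| \leq \eta$. On each seam contained in $\partial\Omega$, assume also that $\|\ph-h\|_{C^3} \leq \eta$. Then for all $\tau \geq 1/\eta$ and all finite sums $w = \sum c_n e_n$,
\begin{align}
 |w| + |\nabla w| &\lesssim \tau^{\half} \ee^{\tau\ph} (N_a+N_b) && \text{locally uniformly in } \Omega \cap Y^\circ, \label{Max1} \\
 \|(\ee^{-\tau\ph}w)(x,\cdot)\| &\lesssim (\tau + |x|^{-1})^{-\half} (N_a+N_b) && \text{in } \Omega, \text{ near each seam}. \label{Max2}
\end{align}
In particular, all the data of $w$ on the copies of $X$ in $\Omega$, multiplied by $\ee^{-\tau\ph}$, are $O(N_a+N_b)$ in $L^2$.
\end{prop}

\begin{proof}
We pass to the orientation cover and use the flat metric of a holomorphic $1$-form without zeros on $Y$. By the maximum principle, $Y \setminus \Omega$ has no compact component, so $H_1(\Omega,\R)$ injects into $H_1(Y,\R)$. On an open Riemann surface, holomorphic $1$-forms can be given arbitrary periods \cite{Fo}. We can therefore choose $\ph_1$, in a fixed bounded subset of a finite dimensional space of harmonic functions on $Y$, so that the conjugate periods of $\ph_1 - \tau\ph$ lie in $2\pi\Z$. Then $\ee^{\ph_1 - \tau\ph} = |\Psi|$ with $\Psi$ holomorphic in $\Omega$. Put
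$$
 A = \tau^{-\half}\Psi\,(\partial w,\partial\overline w), \qquad A_0 = \tau^{-\half}\Psi w,
$$
so that
\begin{equation} \label{dbar}
 |\bar\partial A| \lesssim |q| |A_0|, \qquad |\bar\partial A_0| \leq |A|.
\end{equation}
Fix a small $x_0$ such that the flat coordinates exist for $|x| \leq 3x_0$, and such that $a$ and $b$ are either integers or at distance more than $3x_0$ from $\Z$. Let $Q$ be $\Omega$ with the collars $|x|<x_0$ removed, and let
$$
 M = \sup_Q (|A|+|A_0|) + \sup_{0<|x|\leq x_0} (\tau+|x|^{-1})^{\half}\|(\ee^{-\tau\ph}w)(x)\| + \sup_{1/\tau \leq |x| \leq x_0} \|A(x)\|.
$$
This is finite by Lemma \ref{Strong}. By (\ref{dbar}) and elliptic regularity, $A$ and $A_0$ are $O(M)$ in $W^{1,4}_{loc}(\Omega \cap Y^\circ)$. It is therefore enough to show that $M \lesssim N_a+N_b$. If this fails for every $\eta$, there is a sequence with $\eta \to 0$, $M=1$ and $N_a+N_b \to 0$.

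\medskip
\noindent\textit{Step 1: away from the seams.} Near a regular point $p$, we integrate $\nabla w$ along a short segment which ends at $p$ and on which $\ph$ increases. This gives, for some $c>0$,
\begin{equation} \label{Gain}
 \ee^{-\tau\ph(p)}|w(p)| \lesssim \tau^{-1} \sup \ee^{-\tau\ph}|\nabla w| + \ee^{-c\tau}\sup \ee^{-\tau\ph}|w|,
\end{equation}
with suprema over a small neighbourhood of $p$. Hence $A_0 \to 0$ at regular points, and $\bar\partial A \to 0$ in $L^4(Q)$ and in $L^4_{loc}(\Omega\cap Y^\circ)$. Along a subsequence, $A$ converges locally uniformly to a holomorphic $A_\infty$ on $\Omega \cap Y^\circ$.

On a compact subset of $Y$, the operator $\bar\partial$ has a right inverse bounded from $L^4$ to $C^0$. So $A$ differs uniformly by $o(1)$ on $Q$ from a function holomorphic in the interior of $Q$. If $a \notin \Z$, this function tends to $0$ on $\{h=a\}$. The maximum principle then gives $|A_\infty| \lesssim |h-a|$ near this level. The same holds for $b$.

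\medskip
\noindent\textit{Step 2: crossing a seam.} We may assume that the seam is even, since otherwise we replace $w$ by $\overline w$. Define $U$ on each side by (\ref{Scaling}), with $t = \tau|x|$ and $\theta = \tau\ph(0,\cdot)$. Since $\ph \to h$ in $C^2$ near the seam and $M=1$, Lemma \ref{Layer}(b) applies on the lower side and Lemma \ref{Layer}(c) on the upper side.

Suppose first that the seam lies inside $\Omega$. By the matching condition, $F = U^+$ is the same on both sides. Its frequencies are asymptotically at least $1$ in modulus by (b), and at most $1$ by (c). After changing $F$ by $o(1)$, its spectrum thus lies in $||\xi|-1| = o(1)$, and
\begin{equation} \label{Profiles}
 U = \I(t,1)F + o(1) \ \text{ on the upper side}, \qquad U = \K(t,1)F + o(1) \ \text{ on the lower side}.
\end{equation}
This holds for each norm $|\cdot|_R$. By interior estimates, it holds also for the derivatives $\partial_t$ and $D$, in $L^2(dy)$ and locally uniformly in $t>0$. As $t \to \infty$, the functions $\I(t,1)$ and $\K(t,1)$ are non-zero constant multiples of $\ee^{t}(1+O(1/t))$ and $\ee^{-t}(1+O(1/t))$, and these asymptotics can be differentiated. We multiply $w$ on each copy of $X$ by a fixed non-zero constant, so as to make the two multiples equal at every interior seam. This changes $M$, $N_a$ and $N_b$ only by bounded factors. Since $\Psi(\pm R/\tau,y) = \Psi(0,y)\ee^{\mp R}(1+o(1))$, we get for every $R \geq 1$
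\begin{equation} \label{Jump}
 \limsup \|A(R/\tau) - A(-R/\tau)\| \lesssim 1/R.
\end{equation}
If the seam lies in $\partial\Omega$, then $F \to 0$ because $N_a+N_b \to 0$, and so $|U|_R \to 0$. We extend $A$ by zero beyond the seam, and (\ref{Jump}) holds again.

For $R/\tau \leq |x| \leq x_0$, (\ref{dbar}) gives $\|\bar\partial A(x)\| \lesssim (\tau x^2)^{-1}$, whose integral is $O(1/R)$. Remove the strip $|x|<R/\tau$ and glue its edges together. On the resulting cylinder, $(\partial_x+i\partial_y)A$ is an $L^2(dy)$-valued measure in $x$, of mass $O(1/R)+o(1)$. Since $R$ is arbitrary, $A_\infty$ is holomorphic across the seam. Integrating the positive Fourier modes from the upper edge and the others from the lower edge, we also obtain
\begin{equation} \label{Hardy}
 \limsup \sup_{R/\tau \leq |x| \leq x_0} \|A(x)\| \lesssim \|A_\infty(x_0)\| + \|A_\infty(-x_0)\| + 1/R.
\end{equation}

\medskip
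\noindent\textit{Step 3: conclusion.} The function $A_\infty$ is holomorphic in $\Omega$ and tends to $0$ at $\partial\Omega$, so it is zero. The maximum principle on $Q$, used as in Step 1, shows that $A \to 0$ uniformly on $Q$. By (\ref{dbar}) the same argument then applies to $A_0$.

In the collars, $\|A(x)\| \lesssim 1/R + o(1)$ for $|x| \geq R/\tau$, by (\ref{Hardy}). Integrating $\partial_x w$ from $x=-2x_0$, we get
\begin{equation} \label{Small}
 \tau^{\half}\|(\ee^{-\tau\ph}w)(x)\| \lesssim 1/R + o(1)
\end{equation}
for $-x_0 \leq x \leq -R/\tau$. Comparing with (\ref{Profiles}) at $x=-R/\tau$, for large $R$, we see that $F \to 0$ at interior seams too. Hence the part of $M$ coming from $|x| \leq R/\tau$ tends to $0$. Integration from $x = R/\tau$ now gives (\ref{Small}) for $R/\tau \leq x \leq x_0$. Thus $\limsup M \lesssim 1/R$ for every $R$, a contradiction.
\end{proof}

\subsection{Estimates of the channels for large $\kappa_n$}

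We say that a sequence \emph{decays exponentially} if it is $O(\ee^{-\delta\kappa_n})$ for some $\delta>0$.

\begin{coro} \label{Est}
(i) Locally uniformly on $Y^\circ$, we have $|e_n| + |\nabla e_n| \lesssim (1+\kappa_n)^{\half}\ee^{\kappa_n h}$. Locally uniformly at regular points, $|e_n| \lesssim (1+\kappa_n)^{-\half}\ee^{\kappa_n h}$. The same holds for $e_n^*$ with $-h$ in place of $h$.

(ii) The number of $\kappa_n$ in an interval of length $1$ is bounded.

(iii) If $\omega_n \ee^{-\kappa_n h(p)} e_n(p)$ decays exponentially for each $p$ in a non-empty open subset of $Y^\circ$, then $\omega_n$ decays exponentially.
\end{coro}

\begin{proof}
Apply (\ref{Max1}) and (\ref{Gain}), with $\ph=h$ and integers $a,b$, to the sums with $\|c\|=1$ over the indices such that $\tau \leq \kappa_n < \tau+1$. For these, $N_a+N_b \lesssim 1$. We obtain (i), and even the same bounds for the $\ell^2$ norms over these indices. Summing $[u_n,v_n]=1$ over them, on a regular level, gives (ii).

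In (iii), Baire's theorem makes the decay uniform on a disc. Interior estimates give it for the gradients on a smaller disc $O$. It remains to show that $\kappa_n^{-1/2}\sup_O \ee^{-\kappa_n h}|\nabla e_n|$ does not tend to $0$ along a subsequence. Suppose it does, and apply Step 1 above to $w=e_n$, $\tau=\kappa_n$, $\ph=h$, for which $M \lesssim 1$. The holomorphic limit $A_\infty$ vanishes on $O$, hence on the whole copy of $X$ containing $O$. By (\ref{Gain}) and (i), $[e_n^*,e_n] \to 0$, which is absurd.
\end{proof}

\section{The inverse problem at fixed energy} \label{IP}

In this section we assume (\ref{Hyp}). The two surfaces share the $f_n$ and $\kappa_n$ of Lemma \ref{Diag}, and we put
$$
 \ep_n = \tilde\rho_n - \rho_n.
$$
For $b=1,2$ we define $\ZZ_b$ on $\{0 \leq h \leq b\} \subset Y$ in the same way as $\ZZ_r$. Note that $b-h \in \ZZ_b$.

\subsection{Continuation of series of channels}

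We start with two standard facts. For the first one, compare \cite{LLS}.

\begin{lemma} \label{Poisson}
Let $b \in \{r,1,2\}$ and $\Omega = \{0<h<b\}$. Any finite jets of harmonic functions, at finitely many points of $\Omega$, are those of an element of $\ZZ_b$. If $\Phi$ maps a conformal surface into $\Omega$ and $\zeta\circ\Phi$ is harmonic for all $\zeta \in \ZZ_b$, then $\Phi$ is locally holomorphic or antiholomorphic.
\end{lemma}

\begin{proof}
Let a distribution with finite support annihilate $\ZZ_b$. Its Green potential has zero Cauchy data on $\Gamma_0$, which borders every component of $\Omega$. So the potential has finite support too, and the distribution annihilates all harmonic germs. This proves the first claim.

Since $h\circ\Phi$ is continuous, $\Phi$ locally takes values in a compact set. There $\ZZ_b$ separates points, so $\Phi$ is continuous. It is smooth because $\ZZ_b$ provides coordinates. In complex coordinates, the equations $\Delta(\zeta\circ\Phi)=0$ for all harmonic $2$-jets give $\Delta\Phi=0$ and $\partial\Phi\,\bar\partial\Phi=0$. One of the two factors thus vanishes identically near each point.
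\end{proof}

\begin{lemma} \label{Pole}
Let $H$ be a solution in a punctured neighbourhood of a regular point $p$, with at most polynomial growth at $p$. Put $d = h(p)-h$. If $H = O(|\log d|)$ where $d>0$, then $H$ is integrable and $(\Delta+q)H$ is a multiple of $\delta_p$. If $H = o(|\log d|)$ there, the singularity is removable.
\end{lemma}

\begin{proof}
Extend $H$ as a distribution. After a modification supported at $p$, $(\Delta+q)H$ is a finite combination of $\partial^j\delta_p$ and $\bar\partial^j\delta_p$. Up to a smooth solution, $H$ is then a combination of derivatives of a local fundamental solution with respect to its pole. Its leading singularity, if there is one, is $c\log|z|$ or $cz^{-j} + c'\bar z^{-j}$. The latter vanishes on finitely many rays only, and the lemma follows.
\end{proof}

The next lemma makes the continuations obtained from different weights fit together. Convexity is what makes the result single-valued.

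\begin{lemma} \label{Glue}
Let $\zeta$ range over a ball in a normed space, and let $\vartheta_\zeta$ be uniformly bounded continuous functions on an open set $O \subset Y^\circ$, affine in $\zeta$. For large $\tau$, let $H_{\tau,\zeta}$ be solutions on $O$ such that, locally uniformly,
$$
 |H_{\tau,\zeta} - H_{\tau',\zeta'}| \lesssim \tau^N \ee^{-\tau\vartheta_\zeta} \qquad \text{if } \ |\tau-\tau'| \leq 1, \ \|\zeta-\zeta'\| \leq 1/\tau.
$$
Then there is one solution $H$ on $\bigcup_\zeta \{\vartheta_\zeta>0\}$ such that $H = \lim_{\tau\to\infty} H_{\tau,\zeta}$ and $|H| \lesssim \vartheta_\zeta^{-N-1}$ on $\{\vartheta_\zeta>0\}$. The constant is independent of $\zeta$ and locally uniform in $O$.
\end{lemma}

\begin{proof}
Summing over unit steps in $\tau$ gives the limit and the bound. If $\vartheta_\zeta$ and $\vartheta_{\zeta'}$ are at least $\delta>0$ at a point, the same is true along the segment from $\zeta$ to $\zeta'$. This segment is covered in $O(\tau)$ steps, so $H_{\tau,\zeta} - H_{\tau,\zeta'} = O(\tau^{N+1}\ee^{-\delta\tau})$ at that point.
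\end{proof}

Let $b \in \{1,2\}$. For $\zeta \in \ZZ_b$ and a finite sequence $c$, put
$$
 \|c\|_{\tau,\zeta} = \Big\| \ee^{-\tau\zeta} \sum c_n f_n \Big\|_{L^2(\Gamma_0)} + \ee^{b\tau} \|(\ee^{-b\kappa_n}c_n)\|.
$$
This norm involves only the measured data and $\zeta|_{\Gamma_0}$. After reflection by $\iota$ and conjugation, Proposition \ref{MaxP} says that for small $\zeta$ and large $\tau$
\begin{equation} \label{Dual}
\begin{gathered}
 \Big|\sum c_n e_n^*\Big| + \Big|\sum c_n \nabla e_n^*\Big| \lesssim \tau^{\half}\ee^{\tau(\zeta-h)}\|c\|_{\tau,\zeta} \quad \text{locally in } \{0<h<b\}\cap Y^\circ, \\
 \Big\|\ee^{-\tau\zeta} L \sum c_n f_n\Big\| \lesssim \|c\|_{\tau,\zeta}.
\end{gathered}
\end{equation}

\begin{lemma} \label{Cont}
Let $m \in (0,b)\setminus\Z$, let $|\ell_n| \lesssim (1+\kappa_n)\ee^{-m\kappa_n}$, and let $\Lambda$ be a bounded real linear form on $\ZZ_b$. Suppose that, for small $\zeta$ and large $\tau$,
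\begin{equation} \label{Bound}
 \Big|\sum \ell_n c_n\Big| \lesssim \tau^{\half} \ee^{\tau(\Lambda\zeta - m)} \|c\|_{\tau,\zeta}.
\end{equation}
Put $\vartheta_\zeta = m-h+\zeta-\Lambda\zeta$ on $O=\{0<h<b\}\cap Y^\circ$. Then $H = \sum \ell_n e_n$, which converges for $h<m$, extends to a solution on the union of the sets $\{\vartheta_\zeta>0\}$, $\zeta$ small, with $|H| \lesssim \vartheta_\zeta^{-N}$ for some $N$. If $H$ extends to a neighbourhood of the whole level $\{h=m\}$, then $\ee^{m\kappa_n}\ell_n$ decays exponentially.
\end{lemma}

\begin{proof}
By the Hahn-Banach theorem, there are $\alpha \in L^2(\Gamma_0)$ and $\beta \in \ell^2$, depending on $(\tau,\zeta)$, such that
$$
 \ell_n = \int_{\Gamma_0} \alpha f_n \, dy + \ee^{-b\kappa_n}\beta_n, \qquad \|\ee^{\tau\zeta}\alpha\| + \ee^{-b\tau}\|\beta\| \lesssim \tau \ee^{\tau(\Lambda\zeta-m)}.
$$
Let $H_{\tau,\zeta} = \sum \ee^{-b\kappa_n}\beta_n e_n$. For $\zeta=0$ we may take $\beta_n = \ee^{b\kappa_n}\ell_n 1_{\{\kappa_n \leq \tau\}}$, by Corollary \ref{Est}(ii). The $H_{\tau,0}$ are then the partial sums of $H$.

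For a difference $w = H_{\tau,\zeta} - H_{\tau',\zeta'}$, we have $\gamma_0 w = \alpha'-\alpha$ and $\|\gamma_b w\| = \|\beta-\beta'\|$. Proposition \ref{MaxP} extends to such series by continuity. With $\ph = h-\zeta$, it gives the hypothesis of Lemma \ref{Glue}. For the last claim, we evaluate $\ell_n = \pm[e_n^*,H]$ on a regular level slightly above $m$ and use Corollary \ref{Est}(i).
\end{proof}

\subsection{The inverse problem for the conformal structure}

Take $b=1$. For $\zeta \in \ZZ_1$, let $\zeta^\sharp$ be the harmonic function on $\tilde X$ equal to $\zeta$ on $\Gamma_0$ and to $0$ on $\tilde\Gamma_1$. We call $p' \in X$ a \emph{partner} of $p \in \tilde X$ if $\zeta(p') = \zeta^\sharp(p)$ for all $\zeta$. A partner is unique, and $\zeta=1-h$ shows that $h(p') = \tilde h(p)$. By compactness, the set of points without a partner is open.

For $p \in \tilde X$, (\ref{Dual}) on $\tilde X$ gives (\ref{Bound}) with
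$$
 \ell_n = \tilde u_n(p), \qquad m = \tilde h(p), \qquad \Lambda\zeta = \zeta^\sharp(p).
$$
If $p$ has no partner, each point of $\{h=m\}$ lies in $\{\vartheta_\zeta>0\}$ for some arbitrarily small $\zeta$. By Lemma \ref{Cont}, $\ee^{\kappa_n \tilde h(p)}\tilde u_n(p)$ then decays exponentially. By Corollary \ref{Est}(iii) with $\omega_n=1$, this cannot happen on a non-empty open set.

Thus every $p$ has a partner $\Phi(p)$. Exchanging the surfaces gives an inverse of $\Phi$, so $\Phi$ is a conformal diffeomorphism by Lemma \ref{Poisson}. Since $h\circ\Phi = \tilde h$, it has the form $(x,y) \mapsto (x,\pm y + y_0)$ in flat coordinates and extends smoothly to the boundary. On $\Gamma_0$ we have $\zeta\circ\Phi = \zeta$ for every smooth $\zeta$, so $\Phi$ is the identity there. This proves the first part of Theorem \ref{Main}.

We now identify $\tilde X$ with $X$ by $\Phi$. The two metrics have the same $h$ and the same $Y$. Their collar coordinates agree near $\Gamma_0$, being conformal coordinates which agree on $\Gamma_0$. By Green's formula and (\ref{Table}),
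\begin{equation} \label{Aless}
 2i\lambda\,\ep_n = \pm\int_X (q-\tilde q)\, u_n \tilde u_n \, dVol.
\end{equation}

\subsection{A local Borg-Marchenko theorem}

\begin{prop} \label{BM}
Let $r \in (0,1)$ be a regular value of $h$. If $\ep_n = O(\ee^{-2r\kappa_n})$, then $g = \tilde g$ on $X_r$.
\end{prop}

\begin{proof}
Let $\V$ be the space of finite sums $u = \sum (c_n u_n + d_n v_n)$, and put
$$
 \|u\|_r = \|(\ee^{-r\kappa_n}c_n)\| + \|(\ee^{r\kappa_n}d_n)\|.
$$
Let $\zeta$ range over a ball of $\ZZ_r$ centered at $0$ and containing $r-h$. We claim that, for some $N$,
\begin{equation} \label{Both}
 |u| \lesssim \tau^N \ee^{\tau\zeta} \big( \|\ee^{-\tau\zeta}(u^-,u^+)\|_{L^2(\Gamma_0)} + \|u\|_r \big) \quad \text{locally in } X_r.
\end{equation}
We have to bound the supremum in Proposition \ref{Carleman}. By Corollary \ref{Est}, the terms $d_nv_n$, and the terms $c_nu_n$ with $\kappa_n \leq C_1\tau$, contribute $O(\tau^2\|u\|_r)$. For the others we use $|c_n| \leq \ee^{C\tau}\|\ee^{-\tau\zeta}u^-\|$ and $|u_n| \lesssim \ee^{-r\kappa_n/2}$, and take $C_1$ large. This proves (\ref{Both}). By continuity, it holds for all series whose right-hand side is finite.

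By (\ref{Table}), the $\tilde g$-solution
$$
 \Pi u = \sum \big(c_n \tilde u_n + (d_n - \ep_n c_n)\tilde v_n\big)
$$
has the same two data on $\Gamma_0$ as $u$. By hypothesis, $\|\Pi u\|_r \lesssim \|u\|_r$. So $|\Pi u|$ is also bounded by the right-hand side of (\ref{Both}).

Fix a regular point $p \in X_r$, and put
$$
 H_- = \sum (\Pi u_n)(p)\, v_n, \qquad H_+ = \sum (\Pi v_n)(p)\, u_n.
$$
These series converge for $h<h(p)$ and $h>h(p)$ respectively. For formal series we have $[u,u'] = \sum (c_nd'_n - d_nc'_n)$, so
\begin{equation} \label{Rep}
 (\Pi u)(p) = [u,H_-] - [u,H_+], \qquad u \in \V.
\end{equation}
By the Hahn-Banach theorem and (\ref{Wronskian}), we can write $H_- - H_+ = \alpha+\beta$ as formal series, with
$$
 \|\ee^{\tau\zeta}(\alpha^-,\alpha^+)\|_{L^2(\Gamma_0)} + \|\beta\|_r \lesssim \tau^N\ee^{\tau\zeta(p)}.
$$
Now $H_-$ has $L^2$ data on $\Gamma_0$, and $\|H_+\|_r<\infty$. Hence
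$$
 H_{\tau,\zeta} := H_- - \alpha = H_+ + \beta
$$
is a solution on $X_r$. By Corollary \ref{Est}, for $\zeta = r-h$ we may choose as $H_{\tau,\zeta}$ the partial sum of $H_-$ over $\kappa_n \leq \tau$, and for $\zeta = h-r$ that of $H_+$. A difference of two $H_{\tau,\zeta}$ equals both $\alpha'-\alpha$ and $\beta-\beta'$. So (\ref{Both}), applied with $-\zeta$, gives the hypothesis of Lemma \ref{Glue} with $\vartheta_\zeta = \zeta - \zeta(p)$.

By Lemma \ref{Poisson}, $\sup_\zeta \vartheta_\zeta$ is positive away from $p$, and is at least a multiple of the distance to $p$ near $p$. Thus $H_-$ and $H_+$ are restrictions of one solution $H$ on $X_r\setminus\{p\}$, with polynomial growth at $p$. Near $p$, Corollary \ref{Est} gives
$$
 |H_-| \lesssim \sum (1+\kappa_n)^{-1}\ee^{-\kappa_n d} \lesssim |\log d|, \qquad d = h(p)-h>0.
$$
By Lemma \ref{Pole}, $(\Delta+q)H$ is a multiple of $\delta_p$. Green's formula, between a level below $p$ and a level above $p$, turns (\ref{Rep}) into
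$$
 (\Pi u)(p) = \mu(p)\,u(p), \qquad u \in \V,
$$
for some number $\mu(p)$.

Consider the dense open set of regular points where $v_1 \tilde v_1 \neq 0$. There $\mu = \tilde v_1/v_1$ is smooth and non-zero, and
$$
 2\nabla\mu\cdot\nabla u + (\Delta\mu + (\tilde q-q)\mu)u = 0, \qquad u \in \V.
$$
The space $\V$ is spanned by real functions, since it is the span of the $u_n$ and $\overline{u_n}$. Suppose that $\nabla\mu \neq 0$ somewhere. Taking real or imaginary parts, we find on a small disc a real vector field $Z$ without zeros and a function $\sigma$ such that $Zu = \sigma u$ for all $u \in \V$. Then $u$ is locally determined by its restriction to a curve transversal to $Z$, and on this curve the wave equation becomes a second order ODE. By unique continuation $\dim \V \leq 2$, which is false. Hence $\nabla\mu=0$ and $q = \tilde q$.
\end{proof}

\subsection{Recovery of the phases}

Assume now that $X$ is not a cylinder. Then $h$ has a critical point in $X$, since otherwise its gradient flow would identify the connected surface $X$ with $\Gamma_0\times(0,1)$. Let
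$$
 s = \sup\{ r \in [0,1] : \ep_n = O(\ee^{-2r\kappa_n}) \}.
$$
By Proposition \ref{BM}, $g = \tilde g$ on $\{0<h<s\}$, so it remains to prove that $s=1$. Suppose that $s<1$. We shall show that
$$
 \omega_n = \ee^{2s\kappa_n}\ep_n
$$
decays exponentially, which contradicts the definition of $s$.

\medskip
\noindent\textit{Step 1: a first bound.} We have
\begin{equation} \label{First}
 \omega_n \to 0, \qquad \text{and} \qquad \omega_n = O(\kappa_n^{-\infty}) \ \text{ if } s>0.
\end{equation}
Indeed, (\ref{Max2}) bounds $\|\ee^{\kappa_n h}u_n(x)\|$ and $\|\ee^{\kappa_n h}\tilde u_n(x)\|$ by $C\sqrt x$ in the collars, where $x \sup_y|q-\tilde q|$ is integrable. Corollary \ref{Est} bounds these functions elsewhere. So $\ep_n \to 0$ by (\ref{Aless}) and dominated convergence. If $s>0$, the smooth function $q-\tilde q$ vanishes for $h \leq s$. Near each point of $\{h=s\}$ we have $h-s = \operatorname{Re} z^k$ in a suitable coordinate, so $q-\tilde q = O(|h-s|^\infty)$. The second claim then follows from (\ref{Aless}).

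\medskip
\noindent\textit{Step 2: reflecting the weights.} Put $a = 2s-2$, and consider in $Y$ the domains
$$
 \Omega_- = \{a<h<s\}, \qquad \Omega_+ = \{s<h<2\}.
$$
We now take $b=2$. For $\zeta \in \ZZ_2$, let $\zeta^\sharp$ be the harmonic function on $\Omega_-$ equal to $\zeta$ on $\{h=s\}$ and to $0$ on $\{h=a\}$. It is continuous on $\overline{\Omega_-}$, since the boundary is piecewise analytic. We claim that, for $p \in \Omega_-\cap Y^\circ$, the bound (\ref{Bound}) holds with
\begin{equation} \label{Choice}
 \ell_n = \ep_n e_n(p), \qquad m = 2s-h(p), \qquad \Lambda\zeta = \zeta^\sharp(p).
\end{equation}
Apply Proposition \ref{MaxP} on $\Omega_-$ to $w = \sum \ep_nc_ne_n$, with $\ph = h+\zeta^\sharp$. By (\ref{Max1}), it is enough to check that $N_a+N_s \lesssim \ee^{-2s\tau}\|c\|_{\tau,\zeta}$.

On the lower level, (\ref{First}) and Corollary \ref{Est} give $N_a \lesssim \ee^{-a\tau}\|(\ee^{-2\kappa_n}c_n)\|$, as required. (If $s=0$, then $a$ is an integer and we only use that $\omega_n$ is bounded.) For the upper level, let $f = \sum c_nf_n$. On $X$, the data of $w$ at $\Gamma_0$ are $w^-=0$ and $w^+ = \tilde Lf - Lf$. If $s=0$, the bound on $N_s$ follows from the second line of (\ref{Dual}), for both metrics. If $s>0$, then
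$$
 w = \sum c_n\tilde u_n - \sum c_nu_n \qquad \text{on } \{0<h\leq s\},
$$
because both sides solve the same equation there and have the same two data on $\Gamma_0$. Their gradients agree on $\{h=s\}$ by continuity. The bound on $N_s$ now follows from the first line of (\ref{Dual}), for both metrics. The claim is proved.

\medskip
\noindent\textit{Step 3: the two cases.} Call $p'$ a partner of $p \in \Omega_-$ if $\zeta(p') = \zeta^\sharp(p)$ for all $\zeta \in \ZZ_2$. Since $(2-h)^\sharp = h-a$, a partner satisfies $h(p') = 2s-h(p)$ and lies in $\Omega_+$. As before, the set of points without a partner is open. With the choice (\ref{Choice}),
$$
 \ee^{m\kappa_n}\ell_n = \omega_n \ee^{-\kappa_nh(p)}e_n(p).
$$
By Lemma \ref{Cont} and Corollary \ref{Est}(iii), it is therefore enough to find a non-empty open set of $p$ for which $H = \sum\ell_ne_n$ extends across the whole level $\{h=m\}$.

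Suppose first that some point has no partner. Then the same is true on an open set, on which we may assume that $h(p)$ and $m$ are not integers. For these $p$, the sets $\{\vartheta_\zeta>0\}$ cover $\{h=m\}$, and we are done.

Suppose now that every $p \in \Omega_-$ has a partner $\Phi_s(p)$. Since $h\circ\Phi_s = 2s-h$, the map $\Phi_s : \Omega_- \to \Omega_+$ is proper and nowhere locally constant. By Lemma \ref{Poisson} it is open. The domain $\Omega_+$ is connected, because it contains the interior of $X^{(1)}$ and every component of $\{s<h<1\}$ borders $\Gamma_1$. Hence $\Phi_s$ is onto.

Let $p_*$ be a critical point of $h$ in $X^{(1)}$. By Lemma \ref{Poisson}, the covectors $d(\zeta-h)(p')$, with $\zeta$ in the small ball of Lemma \ref{Cont}, fill a neighbourhood of $0$ for every $p'$ close to $p_*$. Choose a non-empty open set of regular points $p \in \Omega_-\cap Y^\circ$ whose partners $p'$ are regular and have this property. For such $p$,
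$$
 \vartheta_\zeta = (\zeta-h) - (\zeta-h)(p').
$$
So $\sup_\zeta\vartheta_\zeta$ is positive on $\{h=m\}\setminus\{p'\}$, and it is at least a multiple of the distance to $p'$ in a full neighbourhood of $p'$. By Lemma \ref{Cont}, $H$ extends across $\{h=m\}$, except for an isolated singularity of polynomial growth at $p'$. Near $p'$, Corollary \ref{Est} and (\ref{First}) give
$$
 |H| \lesssim \sum \frac{|\omega_n|}{1+\kappa_n}\,\ee^{-\kappa_n d} = o(|\log d|), \qquad d = m-h>0.
$$
By Lemma \ref{Pole}, the singularity is removable. In both cases $\omega_n$ decays exponentially, and Theorem \ref{Main} is proved. \qed

\section{The case of cylinders. An open problem.} \label{Open}

\begin{proof}[Proof of Proposition \ref{Cyl}]
We reflect one zero of the reflection coefficient by a double Darboux transformation. The use of such transformations was suggested in \cite[Section 5]{DKN1}.

Let $a$ be smooth on $(0,A)$, equal to $x^{-2}$ near $0$ and to $(A-x)^{-2}$ near $A$, and not symmetric about $A/2$. For the metric $(a(x)-b(y))(dx^2+dy^2)$, equation (\ref{Wave}) separates. The radial equations are
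\begin{equation} \label{Radial}
 u'' + Ea\,u = z u,
\end{equation}
where $z$ runs over the periodic eigenvalues of $-\partial_y^2 + Eb$. For complex $z$, let $\psi_\pm$ be the solutions equivalent to $x^{\half\pm i\lambda}$ at $0$, and $\psi_1$ the solution equivalent to $(A-x)^{\half-i\lambda}$ at $A$. Let $D_\pm(z) = W(\psi_\pm,\psi_1)$, where $W(u,v)=uv'-u'v$. We use three facts from \cite[Proposition 3.2 and Theorem 4.1]{DKN1}. The function $D_+$ is entire of order $\half$. The quotient $D_+(\mu^2)/\cosh(\mu A)$ has a non-zero limit, independent of $a$, as $\mu\to+\infty$. Finally, $D_+/D_-$ determines $a$.

Replacing $a(x)$ by $a(A-x)$ preserves $D_-$ and changes $D_+(z)$ into $\overline{D_+(\bar z)}$. If all the zeros of $D_+$ were real, Hadamard's theorem would show that $D_+$ is preserved too, and $a$ would be symmetric. So $D_+(z_0)=0$ for some $z_0 \notin \R$. Put $\psi = \psi_+(\cdot,z_0)$, which is a multiple of $\psi_1(\cdot,z_0)$, and
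$$
 \beta = \frac{\operatorname{Im} z_0}{\lambda}, \qquad \sigma = \frac{W(\bar\psi,\psi)}{2i\lambda} = 1 + \beta\int_0^x|\psi|^2.
$$
The function $\sigma$ is monotone and smooth on $[0,A]$. The first expression shows that $\sigma(A)>0$, so $\sigma>0$. Let $\tilde a = a + 2E^{-1}(\log\sigma)''$. Differentiating twice, we find that $\psi/\sigma$ solves the equation for $\tilde a$ with parameter $\bar z_0$. It follows in the same way that, for real $z$ and any solution $u$ of (\ref{Radial}),
$$
 \tilde u = u - \frac{\beta\, W(\bar\psi,u)}{z-\bar z_0}\,\frac{\psi}{\sigma}
$$
solves (\ref{Radial}) with $\tilde a$ in place of $a$. Passing from $u$ to $\tilde u$ multiplies the incoming datum at $0$ and the outgoing datum at $A$ by the same factor $(z-z_0)/(z-\bar z_0)$. It leaves the other two data unchanged. All transmission coefficients are therefore preserved.

Take any smooth periodic $b$ so negative that $a-b$ and $\tilde a-b$ are positive. The two Liouville surfaces have $T(\lambda) = \tilde T(\lambda)$. An isometry between them would be a conformal map of the cylinder, so it would send $x$ to $x$ or $A-x$, and $y$ to $\pm y+y_0$. Averaging in $y$, we would get $\tilde a = x^{-2}$ near $0$. This is false, since $(\log\sigma)''(0) = \beta \neq 0$.
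\end{proof}

We have not described all the cylinders with a given transmission operator. By Theorem \ref{Main} they are conformal to each other, and by Proposition \ref{BM} each of them is determined by its reflection operator. Without separation of variables, the role of $\psi$ should be played by the Floquet solutions which are incoming at one end and outgoing at the other. We conjecture that all the non-uniqueness comes from Moutard transformations built on these solutions, and from their limits.

\end{document}
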